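\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cycl}{\operatorname{Cycl}}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{A short proof of the finite cyclicity\\ of open period annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavrilov and Novikov proved that an open, relatively compact period annulus of a Hamiltonian or generic Darbouxian analytic vector field has finite cyclicity in every analytic deformation. We give a short proof which treats the two cases together. Up to powers of a logarithm, the Taylor coefficients of the return map with respect to the parameters are Laplace transforms of piecewise entire functions. Such a transform eventually has the sign of the first non-zero piece, and so cannot oscillate.
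\end{abstract}

\section{Statement of the result}

Throughout, $X_\lambda$, $\lambda\in(\R^n,0)$, is an analytic family of vector fields on a real analytic surface $S$ without boundary, which need not be compact or orientable. An \emph{open period annulus} of $X_0$ is an open set $\Pi\subset S$ with an analytic diffeomorphism onto $S^1\times(0,1)$ under which the circles $S^1\times\{t\}$ correspond to periodic orbits $\gamma_t$ of $X_0$. We regard $t$ as a function on $\Pi$, and always assume that $\bar\Pi$ is compact. The cyclicity $\Cycl(\Pi,X_\lambda)$ counts the limit cycles which can be born from compact parts of $\Pi$, see Definition~\ref{def:cycl}.

\begin{definition}
The field $X_0$ is \emph{Hamiltonian} if, in a neighborhood of $\bar\Pi$, it has an analytic first integral with isolated critical points. It is \emph{generic Darbouxian} if each of its singular points near $\bar\Pi$ is orbitally analytically equivalent to a linear saddle $x\partial_x-\rho y\partial_y$, $\rho>0$.
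\end{definition}

As in \cite[Section 4]{GN}, the first integral is defined near the closure of $\Pi$, and a Hamiltonian field may have whole curves of zeros outside $\Pi$. We prove the two main theorems of Gavrilov and Novikov \cite{GN}.

\begin{theorem}\label{main1}
If $X_0$ is Hamiltonian, then $\Cycl(\Pi,X_\lambda)<\infty$.
\end{theorem}

\begin{theorem}\label{main2}
If $X_0$ is generic Darbouxian, then $\Cycl(\Pi,X_\lambda)<\infty$.
\end{theorem}

Both are instances of Roussarie's finite cyclicity conjecture \cite{R}. For polynomial families in the plane, a uniform bound on the number of all limit cycles is the subject of the recent manuscript \cite{O}, which we do not use.

The proof in \cite{GN} passes to one-parameter deformations by Hironaka's theorem \cite{G08}, and writes the first non-zero Melnikov function through iterated integrals \cite{G05}. It then splits in two. In the Hamiltonian case this function solves a Fuchsian equation, whose monodromy is shown to be quasi-unipotent by means of the lower central series of a free group. In the Darbouxian case the polycycle is embedded in the plane, and a quasianalyticity property of possibly divergent asymptotic series is derived from estimates of Mellin transforms, following \cite{N}.

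The present proof uses neither monodromy nor asymptotic series. Those series may diverge because of the small denominators in compensators such as
$$
\frac{u^b-u^a}{b-a}=\log u\int_a^b u^s\,\frac{ds}{b-a}.
$$
On the right, however, stands a probability measure, no matter how small $b-a$ is. We therefore add up the measures and never expand in powers of $u$. The outcome is an integral $\int u^s g(s)\,ds$ with $g$ piecewise entire, and its sign for small $u$ can be read off at the left end of the support of $g$. These integrals are stable under analytic changes of $u$, so no Darboux first integral along the whole polycycle has to be constructed. They also tolerate poles on the polycycle, so the Hamiltonian case is covered after blowing up.

Several ingredients are borrowed. The cutting of a cycle into sides and corners, with termwise integration at the corners, comes from \cite{N,GN}, and the formula above is used in \cite{N} to bound a compensator. Its version for a simplex is the Hermite--Genocchi formula, whose kernel is the spline of Curry and Schoenberg \cite{CS}. Compensators and Borel--Laplace transforms in the variable $-\log u$ are central in \'Ecalle's work on Dulac maps \cite{E}. Lemma~\ref{lem:bautin} is a variant of the Bautin ideal argument of \cite{R,G08}, and Lemma~\ref{lem:rolle} is the classical derivation--division algorithm. What appears to be new is the algebra of Section~\ref{sec:nonosc} and its use in this problem. Besides textbook algebra and analysis, the proofs rely only on the resolution of plane curves.

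In Section~\ref{sec:cycl} we bound the cyclicity in terms of the Taylor coefficients of the displacement function. In Section~\ref{sec:red} we decompose the return map and deduce Theorems~\ref{main1} and~\ref{main2} from a non-oscillation statement, Theorem~\ref{thm:nonosc}. The latter is proved in Section~\ref{sec:nonosc}, in the order
$$
\text{Lemma \ref{lem:simplex}}\Rightarrow\text{Proposition \ref{prop:passage}},\qquad
\{\text{Lemmas \ref{lem:sign}, \ref{lem:alg}}+\text{Proposition \ref{prop:passage}}\}\Rightarrow\text{Theorem \ref{thm:nonosc}}.
$$

\section{Cyclicity and non-oscillation of the Taylor coefficients}\label{sec:cycl}

\begin{definition}\label{def:cycl}
The cyclicity of a compact $X_0$-invariant set $K$ is the least $N$ such that some neighborhood of $K$ contains at most $N$ limit cycles of $X_\lambda$ for all small $\lambda$. The cyclicity $\Cycl(\Pi,X_\lambda)$ is the supremum of these numbers over $K\subset\Pi$.
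\end{definition}

Let $\sigma\subset\Pi$ be a cross-section, that is, an analytic arc transversal to $X_0$, with a parameter $u$ ranging over an open interval $I$. The function $t$ is strictly monotone on $\sigma$, so an orbit of $X_0$ meets $\sigma$ at most once. If $P$ is the first return map of $X_\lambda$, the displacement function
$$
\delta(u,\lambda)=P(u,\lambda)-u=\sum_{\alpha\ne0}\delta_\alpha(u)\lambda^\alpha
$$
is analytic near $I\times\{0\}$. For small $\lambda$, the limit cycles close to the orbits through a compact part of $\sigma$ correspond to isolated zeros of $\delta(\cdot,\lambda)$. Call $\sigma$ \emph{non-oscillating} if every polynomial in the $\delta_\alpha$ and their derivatives either vanishes identically or has finitely many zeros in $I$.

\begin{proposition}\label{prop:cycl}
The annulus formed by the orbits which meet a non-oscillating cross-section has finite cyclicity.
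\end{proposition}

This is immediate from the next two lemmas. We write $Z(v)$ for the number of zeros of $v$ in $I$, counted with multiplicity.

\begin{lemma}\label{lem:bautin}
There is a space $V$, spanned by finitely many $\delta_\alpha$, with the following property. If $\lambda_m\to0$ and each $\delta(\cdot,\lambda_m)$ has at least $N\ge1$ isolated zeros in a fixed compact interval $J\subset I$, then $Z(v)\ge N$ for some non-zero $v\in V$.
\end{lemma}

\begin{proof}
For any compact interval $J\subset I$ and any $r$, the series $\sum\delta_\alpha\lambda^\alpha$ converges in $C^r(J)$ for small $\lambda$, by the Cauchy estimates. A continuous linear functional $T$ on $C^r(J)$ thus defines a germ $T\delta=\sum T(\delta_\alpha)\lambda^\alpha$ in the Noetherian local ring $\R\{\lambda\}$, whose maximal ideal we denote by $\m$. Let $\I$ be the ideal generated by these germs, for all $J$, $r$ and $T$. Finitely many of them, $T_1\delta,\dots,T_p\delta$, generate $\I$. By the Artin--Rees lemma, $\I\cap\m^k\subset\m\I$ for some $k$. Let $V$ be the span of the $\delta_\alpha$ with $|\alpha|<k$.

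Given $\lambda_m$, $N$ and $J$, enlarge $J$ and choose $r\ge N$ so that all $T_i$ are continuous on $C^r(J)$. For large $m$ let $c_m>0$ be the norm of $\delta(\cdot,\lambda_m)$ in this space, and put $v_m=\delta(\cdot,\lambda_m)/c_m$. Passing to a subsequence, we may assume that the bounded sequences $T_iv_m$ converge. Then
$$
L(\varphi)=\lim_{m\to\infty}\varphi(\lambda_m)/c_m
$$
exists for every $\varphi\in\I$, and is zero on $\m\I\supset\I\cap\m^k$. Hence $L$ extends to a linear functional on $\R\{\lambda\}$ vanishing on $\m^k$. Put $v=\sum_{|\alpha|<k}L(\lambda^\alpha)\delta_\alpha\in V$. For every continuous functional $T$ on $C^{r+1}(J)$ we have
$$
Tv_m\longrightarrow L(T\delta)=Tv.
$$
By the Banach--Steinhaus theorem the $v_m$ are bounded in $C^{r+1}(J)$, so by the Arzel\`a--Ascoli theorem $v_m\to v$ in $C^r(J)$. In particular $v$ has norm $1$. By Rolle's theorem, a zero of $v$ of multiplicity $\mu\le r$ attracts at most $\mu$ zeros of $v_m$. Therefore $Z(v)\ge N$.
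\end{proof}

\begin{lemma}\label{lem:rolle}
Let $\mathcal F$ be an algebra of analytic functions on $I$, closed under differentiation, whose non-zero elements have finitely many zeros. If $V\subset\mathcal F$ is a finite-dimensional subspace, then $Z$ is bounded on $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. Fix a non-zero $g\in V$. The linear map $v\mapsto w=v'g-vg'$ has kernel $\R g$, so it sends $V$ onto a subspace of $\mathcal F$ of smaller dimension. Let $v\notin\R g$. At a zero of $g$, the order of $w$ is at least that of $v$. The zeros of $g$ cut $I$ into at most $Z(g)+1$ intervals, and on each of them Rolle's theorem applies to $(v/g)'=w/g^2$. Thus $Z(v)\le Z(w)+Z(g)+1$.
\end{proof}

\section{Reduction to the case of regular and corner passages}\label{sec:red}

We study the end $t\to0$ of $\Pi$; the other end is treated by replacing $t$ with $1-t$. Let $\Gamma$ be the set of limits of sequences in $\Pi$ along which $t\to0$. It is compact, non-empty and disjoint from $\Pi$. A \emph{unit} is an analytic function without zeros.

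\begin{lemma}\label{lem:charts}
Let $X_0$ be Hamiltonian or generic Darbouxian. After finitely many blow-ups with centers outside $\Pi$, every point of $\Gamma$ (now taken in the new surface) is the origin of a chart of one of the following types:
\begin{itemize}
\item[\rm(R)] $X_0=Uy^b\,\partial_x$, and $y^MX_\lambda$ is analytic in $(x,y,\lambda)$;
\item[\rm(S)] $X_0=Ux^ay^b(x\partial_x-\rho y\partial_y)$, $\rho>0$, and $(xy)^MX_\lambda$ is analytic in $(x,y,\lambda)$.
\end{itemize}
Here $U$ is a unit and $a,b,M$ are integers.
\end{lemma}

\begin{proof}
In the Darbouxian case no blow-up is needed, and $a=b=M=0$.

In the Hamiltonian case let $f$ be the first integral. It has no critical point in $\Pi$, since a whole orbit would then be critical. So $f$ is a monotone function of $t$, and after subtracting a constant we have $f=0$ on $\Gamma$.

We use the classical resolution of plane curves (the two-dimensional case of \cite{BM}): if $G$ is a non-zero real analytic germ at a point $p$ of a surface, then after finitely many blow-ups with centers over $p$, the function $G$ is locally a monomial times a unit on the preimage of some neighborhood of $p$. For $p\in\Gamma$ take $G=fA$, where $A=X_0\xi$ and $\xi$ is a local coordinate with $X_0\xi\not\equiv0$. Finitely many of the resulting neighborhoods cover $\Gamma$, and we perform the blow-ups over their centers.

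At a point of the new $\Gamma$, the factors $f$ and $A$ of $G$ are monomials times units. Absorbing a unit into a coordinate, we get $f=\pm x^iy^j$ with $j\ge1$. The lift of $X_\lambda$ has poles only along the exceptional curves, and these lie in $\{f=0\}$. Hence $f^MX_\lambda$ is analytic for some $M$. Since $X_0f=0$, we have $X_0=WY$, where
$$
Y=\partial_x\quad\text{if } i=0,\qquad Y=x\partial_x-\tfrac ij\,y\partial_y\quad\text{if } i>0,
$$
and $W$ is an analytic function divided by a monomial. From $A=W\cdot Y\xi$ and unique factorization we obtain $W=Ux^ay^b$. If $i>0$, this is (S). If $i=0$, then $a\ge0$, as there is no pole along $x=0$. Were $a>0$, the periodic orbits passing near the origin would run into zeros of $X_0$ on $x=0$. So $a=0$, and this is (R).
\end{proof}

\begin{remark}
Any non-constant real analytic first integral near $\bar\Pi$ would do, for instance the real or imaginary part of a complex one. Indeed, each critical orbit in $\Pi$ is a connected component of the analytic set $\{df=0\}$, and only finitely many components meet the compact set $\bar\Pi$. So $f$ is still monotone near $t=0$.
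\end{remark}

We call \emph{passages} the transition maps $u\mapsto D(u,\lambda)$ of $X_\lambda$ of the following two kinds. Each is analytic near $(0,u_0)\times\{0\}$ for some $u_0>0$.
\begin{itemize}
\item A \emph{regular passage} goes between two disjoint analytic transversals $x=\xi_0(y)$ and $x=\xi_1(y)$ in a chart (R), on one side of the axis $y=0$. Each transversal carries an analytic parameter, zero on the axis and positive on this side.
\item A \emph{corner passage} goes from the point $(u,1)$ to the point $(1,D(u,\lambda))$ in a chart (S). The chart is scaled so that $U$, $1/U$ and $(xy)^MX_\lambda$ are holomorphic for $|x|,|y|<2$ and small $\lambda$.
\end{itemize}

\begin{lemma}\label{lem:polycycle}
There is a cross-section $\sigma=\{0<u<u_0\}\subset\Pi$, with $t\to0$ as $u\to0$, whose first return map is a finite composition of passages.
\end{lemma}

\begin{proof}
At a point of $\Gamma$ of type (R) take a square chart which misses $\gamma_{1/2}$. Then $\Pi$ meets the square in a union of horizontal segments, other than the axis $y=0$. On a component of $\Pi\cap\{x=0\}$ the function $t$ is strictly monotone, and it tends to $0$ or $1$ at an endpoint interior to the square. As $t\ne1/2$, at most one endpoint is interior, so there are at most two components. After shrinking the square, each half $\pm y>0$ therefore either lies in $\Pi$ or misses $\Pi$, and $\Gamma$ coincides with the axis. At least one half is an \emph{inner side}: it lies in $\Pi$, and $t\to0$ on it as $y\to0$.

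Near a point of type (S), the set $\Gamma$ is a union of half-axes. Otherwise it would have points off the axes arbitrarily near the origin, and the flow would carry them to points of $\Gamma$ accumulating on a half-axis from outside, contrary to the previous paragraph. By compactness, $\Gamma$ is a finite graph. Its vertices are the points of type (S), and its edges are arcs or closed curves made of points of type (R).

Fix small disjoint charts at the vertices, with their transversals $x=\pm1$ and $y=\pm1$, and one transversal on each closed edge. Follow the orbits of $\Pi$ along an inner side of an edge. They reach the next transversal by finitely many regular passages. At a vertex they turn through one quadrant and leave along an inner side of an edge. This is a corner passage, after exchanging the coordinates and changing their signs if necessary. There are finitely many half-transversals, so one of them, $\sigma$, is reached a second time. The passages between these two visits compose to the first return map on $\sigma$.
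\end{proof}

\begin{theorem}\label{thm:nonosc}
Let $P(u,\lambda)=\sum P_\alpha(u)\lambda^\alpha$ be a finite composition of passages. A polynomial in the $P_\alpha$ and their derivatives either vanishes identically or has no zeros for small $u>0$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
The blow-ups change nothing in $\Pi$. By Theorem~\ref{thm:nonosc} and analyticity, the cross-section of Lemma~\ref{lem:polycycle} is non-oscillating once $u_0$ is slightly decreased. Proposition~\ref{prop:cycl} shows that the annuli $\{t<\varepsilon\}$ and $\{t>1-\varepsilon\}$ have finite cyclicity for small $\varepsilon$. So does $\{\varepsilon/2<t<1-\varepsilon/2\}$, because a relatively compact part of a cross-section is always non-oscillating. A limit cycle born from $\Pi$ stays close to a single orbit $\gamma_t$, so $\Cycl(\Pi,X_\lambda)$ is at most the sum of these three cyclicities.
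\end{proof}

\section{Non-oscillation in both cases}\label{sec:nonosc}

To prove Theorem~\ref{thm:nonosc}, we construct a differential algebra of non-oscillating germs and show that it contains all $P_\alpha$.

\subsection{Laplace transforms of piecewise entire functions}

Let $\chi_a$ be the indicator function of $[a,\infty)$.

\begin{definition}
A \emph{density} is a function $g=\sum_j g_j\chi_{a_j}$ on $\R$, where $a_j\to+\infty$ and the $g_j$ are entire and real on $\R$, such that
$$
\|g\|_r=\int_\R r^s|g(s)|\,ds<\infty\quad\text{for some } r\in(0,1).
$$
We put $\hat g(u)=\int_\R u^sg(s)\,ds$, and denote by $\A$ the set of germs at $u=0^+$ of the form $(\log u)^k\hat g(u)$, where $k\ge0$ is an integer and $g$ is a density.
\end{definition}

Thus a density vanishes near $-\infty$ and is piecewise entire, with a locally finite set of break points. Its values at these points are irrelevant. The norm $\|g\|_r$ stays finite when $r$ decreases, and $\|e^{C|s|}g\|_r<\infty$ for any $C$ if $r$ is small enough.

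\begin{lemma}\label{lem:sign}
A non-zero element of $\A$ has no zeros for small $u>0$.
\end{lemma}

\begin{proof}
Let $a$ be the left end of the support of $g$. Just to the right of $a$, the density is a non-zero entire function, so it has constant sign on some interval $(a,a+2\eta)$, say $g>0$. For $u<r$ we get
$$
\hat g(u)\ \ge\ u^{a+\eta}\int_a^{a+\eta}g(s)\,ds-(u/r)^{a+2\eta}\|g\|_r,
$$
which is positive for small $u$.
\end{proof}

\begin{lemma}\label{lem:alg}
The set $\A$ is an algebra containing $\log u$, the real powers $u^a$, and the real germs meromorphic at $0$. It is closed under $d/du$ and under the substitutions $u\mapsto u^\rho$, $\rho>0$, and $u\mapsto\varphi(u)$, where $\varphi$ is analytic, $\varphi(0)=0$, $\varphi'(0)>0$.
\end{lemma}

\begin{proof}
We have $\hat g\hat h=\widehat{g*h}$ and $\|g*h\|_r\le\|g\|_r\|h\|_r$. The convolution is again a density, because
$$
(g_i\chi_a)*(h_j\chi_b)(s)=\chi_{a+b}(s)\int_a^{s-b}g_i(\tau)h_j(s-\tau)\,d\tau,
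$$
the last integral is entire in $s$, and only finitely many sums $a+b$ lie below a given bound. So $\A$ is closed under products. Next,
\begin{equation}\label{eq:power}
u^a=-\log u\cdot\widehat{\chi_a}(u).
\end{equation}
Hence $u^a$ and $\log u$ belong to $\A$, and so does a convergent Laurent series $\sum c_ju^j$, with density $-\sum c_j\chi_j$. Multiplying by $1=-\log u\cdot\widehat{\chi_0}$ raises $k$ by one. Any two elements can therefore be written with the same $k$, and $\A$ is closed under sums.

Closure under $d/du$ follows from $u\,\hat g'(u)=\widehat{sg}(u)$, and $\hat g(u^\rho)$ is the transform of $\rho^{-1}g(s/\rho)$. Finally, write $\varphi(u)=ue^{\psi(u)}$, with $\psi$ holomorphic and $|\psi|\le C$ for $|u|\le R$. Then $\log\varphi=\log u+\psi\in\A$. In the expansion $e^{s\psi(u)}=\sum_{j\ge0} p_j(s)u^j$ the $p_j$ are entire, and $|p_j(s)|\le R^{-j}e^{C|s|}$ for real $s$. Consequently
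$$
\hat g(\varphi(u))=\hat h(u),\qquad h(s)=\sum_{j\ge0}p_j(s-j)\,g(s-j).
$$
This sum is locally finite, and $\|h\|_r\le\|e^{C|s|}g\|_r\sum_j(r/R)^j<\infty$ for small $r$. So $h$ is a density.
\end{proof}

\subsection{Integrals over a simplex}

Fix $\rho>0$. Let $\mathcal R$ be the ring of functions $(xy)^{-N}h(x,y)$, where $N\ge0$ and $h$ is holomorphic for $|x|,|y|<2$ and real on $\R^2$. Put $\Delta_k=\{0\le\theta_k\le\dots\le\theta_1\le1\}$.

\begin{lemma}\label{lem:simplex}
For any real polynomial $Q$ and any $h_1,\dots,h_k\in\mathcal R$, the function
$$
\Phi(u)=\int_{\Delta_k}Q(\theta)\prod_{i=1}^kh_i(u^{1-\theta_i},u^{\rho\theta_i})\,d\theta
$$
belongs to $\A$.
\end{lemma}

\begin{proof}
Expand each $h_i$ in monomials $x^{m_i}y^{n_i}$, with $m_i,n_i\ge-N$. The product becomes $\sum_\nu c_\nu u^{\ell_\nu(\theta)}$, where $\nu=(m_1,n_1,\dots,m_k,n_k)$,
$$
\sum_\nu|c_\nu|<\infty,\qquad \ell_\nu(\theta)=\sum_{i=1}^k\bigl(m_i(1-\theta_i)+\rho n_i\theta_i\bigr).
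$$
The vertices of $\Delta_k$ have coordinates $0$ and $1$. The values of the affine functions $\ell_\nu$ at the vertices therefore lie in
$$
\Lambda=\{i+\rho j:\ i,j\in\Z,\ i,j\ge-kN\}.
$$
Since $\rho>0$, only finitely many points of $\Lambda$ lie below any given bound. Put
$$
g_\nu(s)=\int_{\Delta_k\cap\{\ell_\nu\le s\}}Q(\theta)\,d\theta,\qquad g=\sum_\nu c_\nu g_\nu.
$$
All $g_\nu$ vanish for $s<\min\Lambda$ and are bounded by $\int_{\Delta_k}|Q|$. So the series converges uniformly and $g$ is bounded. By (\ref{eq:power}) with $a=\ell_\nu(\theta)$ and Fubini's theorem, $\Phi(u)=-\log u\cdot\hat g(u)$.

It remains to see that $g$ is a polynomial between consecutive points of $\Lambda$. On such an interval the hyperplane $\ell_\nu=s$ meets no vertex of $\Delta_k$. The polytope $\Delta_k\cap\{\ell_\nu\le s\}$ thus keeps its combinatorial type, and its vertices are affine functions of $s$. Its barycentric subdivision consists of simplices whose vertices are also affine in $s$, so $g_\nu$ is a polynomial of degree at most $k+\deg Q$. A uniform limit of polynomials of bounded degree is a polynomial, and hence so is $g$.
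\end{proof}

\subsection{Taylor coefficients of a passage}

\begin{proposition}\label{prop:passage}
If $D=\sum D_\alpha(u)\lambda^\alpha$ is a passage, then all $D_\alpha$ belong to $\A$. Moreover, $D_0$ is one of the substitutions of Lemma~\ref{lem:alg}.
\end{proposition}

\begin{proof}
Consider first any analytic equation
$$
\frac{dz}{d\theta}=F(\theta,z,\lambda)=\sum_{\alpha\ne0}F_\alpha(\theta,z)\lambda^\alpha,\qquad 0\le\theta\le1,
$$
and put $E_\theta=F(\theta,z,\lambda)\,\partial_z$. Along a solution, every function $\phi$ satisfies
$$
\phi(z(\theta))=\phi(z(0))+\int_0^\theta(E_{\theta_1}\phi)(z(\theta_1))\,d\theta_1.
$$
Apply this to $\phi=z$, then to $\phi=E_{\theta_1}z$, and so on. As $F=O(|\lambda|)$, we obtain the usual chronological expansion \cite{AG}, an identity of power series in $\lambda$:
$$
z(1)=z(0)+\sum_{k\ge1}\int_{\Delta_k}(E_{\theta_k}\cdots E_{\theta_1}z)\big|_{z=z(0)}\,d\theta.
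$$
Each Taylor coefficient of $z(1)-z(0)$ is therefore a finite linear combination of integrals
\begin{equation}\label{eq:terms}
\int_{\Delta_k}\prod_{i=1}^k(\partial_z^{j_i}F_{\alpha_i})(\theta_i,z(0))\,d\theta.
\end{equation}

\emph{Regular passage.} Use the coordinates $(\theta,z)$ given by $y=z$ and $x=(1-\theta)\xi_0(z)+\theta\xi_1(z)$. By (R), each coefficient $F_\alpha$ of $F=X_\lambda z/X_\lambda\theta$ is a function analytic near $[0,1]\times\{0\}$ divided by a power of $z$. So the integrals (\ref{eq:terms}) are meromorphic at $z(0)=0$. This property of the coefficients survives analytic changes of the parameters on the transversals. Hence the $D_\alpha$ are meromorphic at $0$, and $D_0$ is analytic with $D_0(0)=0$, $D_0'(0)>0$.

\emph{Corner passage.} Use the coordinates $(\theta,z)$, $z<0$, given by
$$
x=e^{(1-\theta)z},\qquad y=e^{\rho\theta z}.
$$
The passage goes from $\theta=0$, where $z=\log u$, to $\theta=1$, where $e^{\rho z}=D$. We have $z=\log x+\rho^{-1}\log y$ and $\theta z=\rho^{-1}\log y$. Put $A=X_\lambda z$ and $B=X_\lambda(\theta z)$. Then $B=z\,X_\lambda\theta+\theta A$, so the orbits satisfy
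$$
\frac{dz}{d\theta}=F=\frac{zA}{B-\theta A}.
$$
By (S), the Taylor coefficients of $A$ and $B$ in $\lambda$ lie in $\mathcal R$. At $\lambda=0$ we have $A=0$, while $B=-Ux^ay^b$ is invertible in $\mathcal R$. Hence $F_\alpha\in\mathcal R[\theta,z]$. This ring is closed under $\partial_z$, which acts on $\mathcal R$ as $(1-\theta)x\partial_x+\rho\theta y\partial_y$. Each integral (\ref{eq:terms}) is thus a finite sum of integrals from Lemma~\ref{lem:simplex} multiplied by powers of $\log u$, and lies in $\A$. Finally,
$$
D=u^\rho\exp\bigl(\rho(z(1)-z(0))\bigr),
$$
and the exponent vanishes at $\lambda=0$. So $D_0=u^\rho$ and all $D_\alpha\in\A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonosc}}

We show that all $P_\alpha$ lie in $\A$, by induction on the number of passages, starting from the identity map. Write $P(u,\lambda)=\tilde P(D(u,\lambda),\lambda)$, where $D$ is the first passage and all $\tilde P_\beta\in\A$. By Taylor's formula,
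$$
P(u,\lambda)=\sum_{\beta}\sum_{j\ge0}\frac{\lambda^\beta}{j!}\,\tilde P_\beta^{(j)}(D_0(u))\Bigl(\sum_{\alpha\ne0}D_\alpha(u)\lambda^\alpha\Bigr)^j.
$$
Each $P_\alpha$ is therefore a polynomial in finitely many of the functions $\tilde P^{(j)}_\beta\circ D_0$ and of the coefficients of $D$. All of these lie in $\A$, by Lemma~\ref{lem:alg} and Proposition~\ref{prop:passage}.

By Lemma~\ref{lem:alg} again, every polynomial in the $P_\alpha$ and their derivatives lies in $\A$. If its germ at $0^+$ is zero, it vanishes identically by analyticity. Otherwise Lemma~\ref{lem:sign} shows that it has no zeros for small $u>0$. \qed

\end{document}
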